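\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\CUA}{\mathrm{CUA}}
\newcommand{\CPA}{\mathrm{CPA}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\tcorr}{t_{\star}}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sQ}{\mathsf Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Reconstructing the common ancestor of\\ correlated randomly growing trees}
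\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a random tree grows until it has $\tcorr$ vertices, and that $r$ copies of it then grow independently for an arbitrarily long time. How many of the resulting unlabeled trees does it take to reconstruct their common ancestor? R\'acz and Sridhar, who introduced this model, showed how to detect the correlation and approximate $\tcorr$, and left the recovery of the common tree open.

We show that under uniform attachment the common tree, and with it $\tcorr$, can be reconstructed \emph{exactly} from $\exp((\log \tcorr)^{2/3+o(1)})$ trees, which is fewer than any power of $\tcorr$. We also show that $\exp(c\sqrt{\log \tcorr})$ trees are not enough, so the answer is subpolynomial but superpolylogarithmic. Under preferential attachment, in contrast, at least order $\sqrt{\tcorr}$ trees are needed. The reconstruction combines an error-free matching of all vertices that have polylogarithmically many descendants with a deterministic theorem: a rooted tree on $k$ vertices is determined by its counts of patterns with $O(k^{2/3})$ leaves.
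\end{abstract}

\section{Introduction}\label{sec:intro}

Networks that descend from a common ancestor carry information about it long after they have separated. R\'acz and Sridhar~\cite{RS} proposed a model for this situation, in which graphs share their history up to a time $\tcorr$ and evolve independently afterwards. They proved that the shared history can be detected and that its length can be approximated. This paper is about recovering the ancestor itself.

We work with growing trees. Start from a single edge and add one vertex at a time, joining it to an existing vertex. Under uniform attachment (UA) this vertex is chosen uniformly, and under preferential attachment (PA) it is chosen with probability proportional to its degree. Given integers $r\ge 2$ and $n \geq \tcorr\ge2$, the correlated trees $T_n^1,\dots,T_n^r$ are generated as follows.
\begin{itemize}
\item A single tree $T_{\tcorr}$ with $\tcorr$ vertices is grown. We call it the \emph{common tree}.
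\item Given $T_{\tcorr}$, the growth is continued $r$ times independently, each time up to size $n$.
\end{itemize}
We denote the resulting laws by $\CUA_r(n,\tcorr)$ and $\CPA_r(n,\tcorr)$. The trees are observed without labels and without roots. Starting from another fixed seed tree amounts to conditioning on an event of fixed positive probability, so the results below hold for every fixed seed.

\subsection{Questions: reconstruction and matching}

The open problems of~\cite{RS} include estimating the common subgraph and deciding how much easier this becomes when many correlated graphs are observed. We consider two forms of these problems.

\textbf{Reconstruction.} For which $r=r(\tcorr)$ is there an estimator $\wh T=\wh T(T_n^1,\dots,T_n^r)$ that is isomorphic to $T_{\tcorr}$ with probability tending to $1$ as $\tcorr\to\infty$? We want a guarantee that is uniform in $n$, so the common tree may be an arbitrarily small part of what is observed.

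\textbf{Matching.} How many vertices of $T_{\tcorr}$ can be located and matched across the observed trees without a single error?

\subsection{Summary of results and methods}\label{sec:results}

Our answers are as follows.
\begin{itemize}
\item \textbf{Subpolynomially many UA trees suffice.} The common tree is recovered exactly from $\tcorr^{o(1)}$ trees, without knowledge of $\tcorr$.
\item \textbf{Polylogarithmically many do not, and PA is much harder.} For UA trees the number needed exceeds every power of $\log\tcorr$. For PA trees it is at least of order $\sqrt{\tcorr}$.
\item \textbf{Two UA trees suffice for a large exact matching.} Up to a polylogarithmic factor, $\tcorr$ vertices can be matched without error.
\end{itemize}

\subsubsection{Reconstructing the common tree}

The following is our main result.

\begin{theorem}[Exact reconstruction from subpolynomially many UA trees]\label{thm:main}
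There exist a finite constant $C$ and an estimator $\wh T$, which does not depend on $\tcorr$, with the following property. Let $(T_n^1,\dots,T_n^r)\sim\CUA_r(n,\tcorr)$, where
\begin{equation}\label{eq:r}
\exp\left(C(\log\tcorr)^{2/3}(\log\log\tcorr)^4\right)\le r\le \tcorr .
\end{equation}
Then
\[
\lim_{\tcorr\to\infty}\ \inf_{n\ge\tcorr}\ \p\left(\wh T\cong T_{\tcorr}\right)=1 .
\]
\end{theorem}

In particular, $\tcorr$ is recovered exactly. The next two theorems are converses, and they apply even to estimators that know $\tcorr$.

\begin{theorem}[Lower bound for UA trees]\label{thm:lowerUA}
There exists $c>0$ such that if $r\le\exp(c\sqrt{\log\tcorr})$, then under $\CUA_r(n,\tcorr)$ we have
\[
\lim_{\tcorr\to\infty}\ \sup_{n\ge8\tcorr}\ \sup_{\wh T}\ \p\left(\wh T\cong T_{\tcorr}\right)=0 .
\]
\end{theorem}

\begin{theorem}[Lower bound for PA trees]\label{thm:lowerPA}
The conclusion of Theorem~\ref{thm:lowerUA} holds under $\CPA_r(n,\tcorr)$ whenever $r=o(\sqrt{\tcorr})$.
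\end{theorem}

The detection and estimation theorems of~\cite{RS} take the same form for UA and PA. Theorems~\ref{thm:main} and~\ref{thm:lowerPA} show that reconstruction separates the two models.

\subsubsection{Matching vertices and counting patterns}

The proof of Theorem~\ref{thm:main} has four parts.

\textbf{Matching vertices with many descendants.} We root the trees at their centroids, and give each vertex a \emph{fingerprint} that lists the sizes of all subtrees below it. Fingerprints are stable under growth, and they separate siblings that have polylogarithmically many descendants. This part works for any number of trees.

\begin{theorem}[Error-free matching in UA trees]\label{thm:matching}
Let $(T_n^1,\dots,T_n^r)\sim\CUA_r(n,\tcorr)$ with $2\le r\le\tcorr$. There is a randomized procedure that, given the trees and $\tcorr$, outputs a subtree $I$ of $T_n^1$ and maps from $I$ into $T_n^2,\dots,T_n^r$ such that the following holds with probability tending to $1$ as $\tcorr\to\infty$, uniformly in $n\ge\tcorr$. The tree $I$ lies in $T_{\tcorr}$, it has at least $\tcorr/\log^{10}\tcorr$ vertices, and every vertex of $I$ is mapped to its own copy in every tree.
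\end{theorem}

The matched vertices cut the common tree into pieces of polylogarithmic size, and it remains to reconstruct each piece.

\textbf{Patterns with few leaves determine a tree.} For rooted trees $P$ and $S$, let $\hom(P,S)$ be the number of maps from $P$ to $S$ that preserve the root and the parent relation.

\begin{theorem}[Few leaves suffice]\label{thm:patterns}
If $S$ and $S'$ are nonisomorphic rooted trees with at most $k$ vertices, then $\hom(P,S)\ne\hom(P,S')$ for some rooted tree $P$ with at most $7k^{2/3}$ leaves.
\end{theorem}

\textbf{Patterns with few leaves survive the growth.} We show that if two rooted seeds of size at most $k$ differ on a pattern with $w$ leaves, then the trees grown from them stay at total variation distance at least $k^{-O(w)}$. The number of vertices of the pattern does not enter. The test statistic is built from Laguerre polynomials.

\textbf{Reducing to logarithmic size.} The pieces have size $\log^{O(1)}\tcorr$, which is too large for a direct use of Theorem~\ref{thm:patterns}. But they are random, and almost all of their subtrees of size about $100\log\log\tcorr$ occur only once in the piece. These serve as markers, and the unmarked regions have size $(\log\tcorr)^{1+o(1)}$. We apply Theorem~\ref{thm:patterns} only to those regions.

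\subsection{Related work}\label{sec:related}

\paragraph{Correlated growing trees.} The closest work is~\cite{RS}. It matches the centroids of two correlated trees together with order $\log\tcorr$ of their neighbors, and estimates $\tcorr$ with vanishing relative error from the fluctuations of subtree sizes. We take from it the centroid as a common root, one lemma on its stability, and the idea behind our preliminary estimate of $\tcorr$. B\"aumler, R\'acz, Ross, and Sridhar~\cite{BRRS} study detection and parameter estimation in a different model, where correlation is spread over the whole history. Common subtrees of independent UA trees are studied in~\cite{LCS}. We know of no earlier bounds for exact reconstruction of the common tree.

\paragraph{Seeds and network archaeology.} Distinct seeds stay distinguishable in PA trees~\cite{BMR,CDKM}, UA trees~\cite{BEMR}, and affine PA trees~\cite{MM}. These theorems concern fixed seeds, whereas our seed is large and we need explicit bounds in its size. Weighted embedding counts, and the device of passing to a minimal distinguishing pattern, come from~\cite{CDKM,BEMR}. Lugosi and Pereira~\cite{LP} and Devroye and Reddad~\cite{DR} locate seed vertices in a single UA tree. In particular,~\cite{LP} finds order $\tcorr/\log\tcorr$ vertices of $T_{\tcorr}$, so what is new in Theorem~\ref{thm:matching} is the correspondence between the trees. The contrast between UA and PA resembles the one that Bubeck, Devroye, and Lugosi~\cite{BDL} found for root finding.

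\paragraph{Trace reconstruction and decks.} Our overall plan is to align the samples and then solve a worst-case problem at logarithmic scale. It follows the work of Peres and Zhai~\cite{PZ} and of Holden, Pemantle, Peres, and Zhai~\cite{HPPZ} on reconstructing random strings from noisy copies. Deletion channels on trees were introduced in~\cite{DRR}. Theorem~\ref{thm:patterns} is in the spirit of reconstructing a word from its short subsequences~\cite{KR} or a binary tree from its small induced subtrees~\cite{Decks}. The construction for Theorem~\ref{thm:lowerUA} is a version for trees of Prouhet's classical doubling construction for equal power sums.

\subsection{Discussion and open problems}

\begin{itemize}
\item \textbf{The exponent.} We do not close the gap between $1/2$ and $2/3$. Any smaller exponent in Theorem~\ref{thm:patterns} would carry over to Theorem~\ref{thm:main} with the same proof. We conjecture that $1/2$ is correct in both.
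\item \textbf{Computation.} Theorem~\ref{thm:main} concerns sample complexity, and our estimator searches over all trees of polylogarithmic size. Can it be replaced by a polynomial-time estimator?
\item \textbf{PA trees.} We prove only a lower bound. Do polynomially many PA trees suffice?
\end{itemize}

\subsection{Outline}

Section~\ref{sec:patterns} proves Theorem~\ref{thm:patterns}, and Section~\ref{sec:traces} converts pattern counts into total variation bounds. Theorems~\ref{thm:matching} and~\ref{thm:main} are proved in Section~\ref{sec:upper}, and Theorems~\ref{thm:lowerUA} and~\ref{thm:lowerPA} in Section~\ref{sec:lower}.

From now on we write $t$ for $\tcorr$ and assume that it is large. For a vertex $v$ of a rooted tree $S$, the subtree $S_{v\downarrow}$ consists of $v$ and its descendants, and $s_v:=|S_{v\downarrow}|$. The \emph{branches} of $S$ are the subtrees of the children of its root. The root never counts as a leaf. We write $\Gamma_s$ for a gamma random variable with shape $s$ and scale $1$.

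\section{Distinguishing trees by patterns with few leaves}\label{sec:patterns}

For real $w\ge0$, let $\cH_w$ be the linear span of the functions $\hom(P,\cdot)$, where $P$ has at most $w$ leaves. For a function $f$ on rooted trees, let $\Sigma f(S)$ be the sum of $f$ over the branches of $S$. Gluing two patterns at their roots, or adding a new root above a pattern, shows that
\begin{equation}\label{eq:algebra}
\cH_w\cdot\cH_{w'}\subseteq\cH_{w+w'},\qquad \Sigma\cH_w\subseteq\cH_{\max\{w,1\}} .
\end{equation}
The number of vertices at depth $j$ is $\Sigma^j1\in\cH_1$. So on any finite set of trees, the size agrees with an element of $\cH_1$.

Let $\mu\neq0$ be a finitely supported signed measure on isomorphism classes of rooted trees. Define $\ord(\mu)$ to be the least $w$ such that $\mu(f)\ne0$ for some $f\in\cH_w$. Let $n_A(S)$ be the number of branches of $S$ that are isomorphic to $A$; we call $A$ a \emph{type}. For a finite set $\cX$ of trees, put
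\[
M(\cX):=\sum_{S\in\cX}\sum_A|A|\Big(n_A(S)-\min_{\cX}n_A\Big),\qquad
N(\cX):=\sum_{A:\ n_A\text{ is not constant on }\cX}|A| .
\]
Then $N(\cX)\le M(\cX)\le\sum_{S\in\cX}|S|$. Theorem~\ref{thm:patterns} follows by applying the next lemma to $\mu=\delta_S-\delta_{S'}$, since $4\cdot2^{2/3}<7$.

\begin{lemma}\label{lem:order}
If $\mu\neq0$ has support $\cX$, then $\ord(\mu)\le4M(\cX)^{2/3}$.
\end{lemma}

\begin{proof}
We use induction on the largest height in $\cX$ and, for a given height, on $q:=|\cX|$. If $q=1$ then $\ord(\mu)=0$. Let $q\ge2$, and write $M=M(\cX)$ and $N=N(\cX)\geq1$.

\textbf{Step 1:} \emph{We may assume that all trees in $\cX$ have the same size.}

Suppose that $a+1\ge2$ different sizes occur. The inner sums in the definition of $M$ are nonnegative integers that differ from the sizes by a constant, so $M\ge a(a+1)/2$. Some size class $\cY$ has $M(\cY)\le M/2$, and its indicator on $\cX$ is a polynomial of degree $a$ in the size. Multiplying it by a function that detects $\mu|_\cY$ gives
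\[
\ord(\mu)\le\sqrt{2M}+4(M/2)^{2/3}\le4M^{2/3}.
\]
From now on the sizes are equal, so every tree contributes $M/q$ to $M$.

\textbf{Step 2:} \emph{Bounds from level sets.}

Let $\cY\subseteq\cX$ have at least two elements, and consider the types $A$ for which $n_A$ is not constant on $\cY$. By induction on the height, no nonzero measure on these types annihilates $\cH_w$, where $w=4N(\cY)^{2/3}$. Hence every function on these types is the restriction of an element of $\cH_w$. Apply $\Sigma$ to such an extension of $\one_A$. The other types contribute a constant on $\cY$, so $n_A$ agrees on $\cY$ with an element of $\cH_w$. Consequently, a polynomial of degree $e$ in the $n_A$ agrees on $\cY$ with an element of $\cH_{ew}$.

Put $x_A:=n_A-\min_\cX n_A$, and ignore types for which $x_A$ vanishes on $\cX$. Give the type $A$ the \emph{weight} $|A|/N$, so that the weights sum to $1$. Define
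\[
\kappa_A:=\sum_{S\in\cX}x_A(S),\qquad\kappa:=\frac MN,\qquad\omega:=\frac{\ord(\mu)}{4N^{2/3}} .
\]
Then $\kappa\geq1$ is the weighted average of the $\kappa_A$, and we must show that $\omega\le\kappa^{2/3}$.

Let $e$ be the least degree of a polynomial in the $x_A$ that $\mu$ does not annihilate. By the above, $\omega\le e$, which settles the case $e\le1$. Next, suppose that $x_A$ takes $a+1$ values and that $\cY$ is one of its level sets, with $b$ elements. The indicator of $\cY$ in $\cX$ is a polynomial of degree $a$. The indicator of a point in $\cY$ is a polynomial of degree at most $b-1$. Using this, and alternatively the induction on $q$, we get
\begin{align}
\omega&\le a+(b-1)\left(N(\cY)/N\right)^{2/3},\label{eq:slice1}\\
\omega&\le a+\left(M(\cY)/N\right)^{2/3}\le a+(b\kappa/q)^{2/3}.\label{eq:slice2}
\end{align}

\textbf{Step 3:} \emph{The case $e=2$.}

Since $\omega\leq2$, we may assume that $\kappa<2^{3/2}<3$. As $\mu(x_A)=0$, we have $\kappa_A\ge2$. Equality means that $x_A$ is the indicator of a pair of trees on which $\mu$ takes opposite values. Such types have total weight $p\ge3-\kappa>0$. Their pairs are the edges of a bipartite graph on $\cX$; let $E\geq1$ be the number of distinct edges. The complement of an edge is nonempty and has $\mu$-mass zero, so $q\ge4$.

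Let $\cY$ be an edge whose types have total weight at least $p/E$. These types are constant on $\cY$, so
\begin{equation}\label{eq:edge}
N(\cY)/N\le\min\left\{2\kappa/q-2p/E,\ 1-p/E\right\}.
\end{equation}
By~\eqref{eq:slice1} it is enough to have $N(\cY)/N\le m(\kappa):=(\kappa^{2/3}-1)^{3/2}$. Note that $m(2)>0.45$ and that $m'(\kappa)=(1-\kappa^{-2/3})^{1/2}\in(0.6,1)$ for $\kappa\ge2$. Hence
\[
\kappa-2\le(5\kappa-6)/9\le m(\kappa)\qquad\text{for }2\le\kappa\le3 .
\]
\begin{itemize}
\item Suppose that $q\ge6$. Then $E\le q^2/4$, so with $y=2/q\le1/3$ the first bound in~\eqref{eq:edge} is at most $\kappa y-2(3-\kappa)y^2$. This increases on $[0,1/2]$ and equals $(5\kappa-6)/9$ at $y=1/3$.

\item Suppose that $q=5$. On a connected component, $\mu$ has constant absolute value, and its sign alternates along edges. As $\mu(\cX)=0$, the graph is not connected and contains no $4$-cycle. So $E\le3$, and~\eqref{eq:edge} is at most $\min\{16\kappa/15-2,\kappa/3\}$. Since $1/3<m'<16/15$, it suffices to check the crossing point $\kappa=30/11$. There the value is $10/11<0.92<m(30/11)$.

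\item Suppose that $q=4$ and the edges are disjoint. Then all types with $\kappa_A=2$ are constant on $\cY$, so $N(\cY)/N\le1-p\le\kappa-2$.

\item Suppose that $q=4$ and two edges meet. Here we argue directly. After scaling, $\mu=\delta_{S_1}-\delta_{S_2}-\delta_{S_3}+\delta_{S_4}$. Since $\mu$ annihilates linear functions, the vectors $(x_A)_A$ of these trees have the form $x,\ x+y,\ x+z,\ x+y+z$ with $y,z\ne0$. Thus $\kappa_A=2|y_A|+2|z_A|$. View $y$ and $z$ as measures on types; the sizes in their two supports add up to at most $M/2$. By induction and concavity there are $f\in\cH_w$ and $g\in\cH_{w'}$ with $y(f)\ne0\ne z(g)$, where $w,w'\ge1$ and
\[
w+w'\le8(M/4)^{2/3}\le4M^{2/3}.
\]
Say $w\le w'$. If $z(f)\ne0$, then $\mu((\Sigma f)^2)=2y(f)z(f)\ne0$. Otherwise $\mu(\Sigma f\cdot\Sigma g)=y(f)z(g)\ne0$. In both cases $\ord(\mu)\le w+w'$.
\end{itemize}

\textbf{Step 4:} \emph{The case $e\ge3$.}

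Now no polynomial of degree at most $2$ is supported on a single point of $\cX$. Call $A$ \emph{binary} if $x_A$ takes two values. Level sets of binary types have at least three points, and two such level sets never meet in exactly one point. If $x_A$ takes three values, then its level sets have at least two points. Therefore $\kappa_A\ge3$ for binary types and $\kappa_A\ge6$ for all others. Let $p$ now be the total weight of the binary types.

Suppose first that a binary type has a level set $\cY$ with three points. Then every binary type is constant on $\cY$. With $y=1-p$, the bound~\eqref{eq:slice1} and concavity give
\[
\omega\le1+2y^{2/3}\le\big(\sqrt3\,(1+2y)\big)^{2/3}\le(3+3y)^{2/3}\le\kappa^{2/3}.
\]

So assume that level sets of binary types have at least four points. Choose $A$ with $\kappa_A\le\kappa$. Let $x_A$ take $a+1$ values, and let its smallest level set have $b$ points. Then $\kappa\ge ba(a+1)/2$ and $b/q\le1/(a+1)$. If $b=1$, then~\eqref{eq:slice1} gives $\omega\le a\le(a(a+1)/2)^{2/3}$. If $a=b=2$, it gives $\omega\le3\le6^{2/3}$. In the other cases we use~\eqref{eq:slice2}, which says that
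\[
\omega\,\kappa^{-2/3}\le a\kappa^{-2/3}+(b/q)^{2/3}.
\]
The right-hand side is bounded as follows:
\[
\begin{array}{ll}
a\ge3,\ b\ge2: & (1+a^{1/3})(a+1)^{-2/3}\le(1+3^{1/3})4^{-2/3}<0.97,\\[2pt]
a=2,\ b\ge3: & 2\cdot9^{-2/3}+3^{-2/3}<0.95,\\[2pt]
a=1,\ \kappa\ge9/2: & (9/2)^{-2/3}+2^{-2/3}<0.997,\\[2pt]
a=1,\ b=4,\ q\ge9:\quad & 4^{-2/3}+(4/9)^{2/3}<0.98 .
\end{array}
\]
There remains the case $a=1$, $b=4$, $q=8$, and $4\le\kappa<9/2$. Every binary type splits $\cX$ into two halves, and two different splits cut $\cX$ into four pairs. The corresponding $\pm1$ vectors are orthogonal to each other and to the constants, so there are at most seven splits. From $\kappa\ge6-2p$ we get $p>3/4$, so the types inducing one of the splits have weight more than $3/28$. They have $\kappa_A\geq4$ and are constant on both halves. Hence one half $\cY$ has $M(\cY)/N\le(\kappa-3/7)/2\le0.46\kappa$. The first inequality in~\eqref{eq:slice2} gives $\omega\kappa^{-2/3}\le4^{-2/3}+0.46^{2/3}<1$.
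\end{proof}

\section{Detecting pattern counts in a growing tree}\label{sec:traces}

We embed uniform attachment in continuous time. Start from a rooted seed $S$, and let every vertex produce children at rate $1$. The \emph{mass} $X_v$ of a vertex is the almost sure limit of $e^{-\tau}$ times the size of its subtree at time $\tau$. We call the resulting infinite rooted tree, with its masses but without labels or birth times, a \emph{trace} of $S$. Its law is denoted by $\p_S$, and the mass of its root by $X$. We use three standard facts about Yule processes.
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} The families founded by the vertices of $S$ have independent standard exponential masses. Thus $X_v\sim\Gamma_{s_v}$ for $v\in S$. The masses at any given depth sum to at most $X$.
\item\label{Y2} The mass $X$ is independent of the \emph{normalized trace}, in which all masses are divided by $X$. This is because the jump times are independent of the jump chain, which is the UA process.
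\item\label{Y3} The weighted subtrees born to the vertices of $S$ form independent Poisson processes with a common intensity $\nu$. A subtree born at time $\tau$ has mass distributed as $e^{-\tau}\Gamma_1$, so $\int X^l\,d\nu=(l-1)!$ for $l\ge1$.
\end{enumerate}

We need a slightly larger class of patterns. Fix an integer $u\geq1$. A \emph{marked pattern} is a rooted tree in which some leaves carry a \emph{mark}, which is a rooted tree with exactly $u$ vertices. In $\hom(P,S)$ we now require that a leaf with mark $A$ goes to a vertex $v$ with $S_{v\downarrow}\cong A$. Let $\emb(P,S)$ count the injective maps among these. Let $\cH^u_w\supseteq\cH_w$ be the span of $\hom(P,\cdot)$ over marked patterns with at most $w$ leaves. These spaces also satisfy~\eqref{eq:algebra}, and $\Sigma^j\one_A\in\cH^u_1$ whenever $j\ge1$ and $|A|=u$.

\begin{lemma}\label{lem:TV}
There is an absolute constant $C$ with the following property. Let $k\ge\max\{u,2\}$, and let $S,S'$ be rooted trees with at most $k$ vertices. If $f(S)\ne f(S')$ for some $f\in\cH^u_w$, then
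\[
\TV(\p_S,\p_{S'})\ge k^{-Cuw}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{Unbiased estimators that vanish at zero mass.}

Let $\mathsf L_i$ be the Laguerre polynomials, and put $\lambda_i(x):=e^{-x}\mathsf L_i(2x)$. We use the classical facts~\cite{Szego} that $\mathsf L_i(0)=1$, that $|\mathsf L_i(y)|\le e^{y/2}$ for $y\ge0$, that $\mathsf L_i'=-\sum_{j<i}\mathsf L_j$, and that $\int_0^\infty y^me^{-y}\mathsf L_i(y)\,dy=(-1)^im!\binom mi$. They give
\[
\lambda_i(0)=1,\qquad|\lambda_i'|\le2i+1,\qquad\E\lambda_i(\Gamma_s)=(-1)^i2^{-s}\binom{s-1}{i}.
\]
Define
\[
\psi:=1-\lambda_k,\qquad\psi_u:=(-1)^{u-1}2^u\sum_{i=u-1}^{k-1}\binom{i}{u-1}(\lambda_i-\lambda_k).
\]
By binomial inversion, for all $1\le s\le k$ and $x\geq0$,
\begin{equation}\label{eq:psi}
\E\psi(\Gamma_s)=1,\qquad\E\psi_u(\Gamma_s)=\one_{\{s=u\}},\qquad|\psi(x)|\le3kx,\qquad|\psi_u(x)|\le6k(2k)^ux .
\end{equation}

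\textbf{Step 2:} \emph{A triangular identity.}

Let $P$ be a marked pattern. To an unmarked leaf $l$ we assign the function $g_l=\psi(X)$ of a trace. To a leaf with mark $A$ we assign a function $g_l=g_A$ such that
\begin{equation}\label{eq:gA}
\E_B\,g_A=\one_{\{B\cong A\}}\ \text{ for all }|B|\le k,\qquad|g_A|\le DX,
\end{equation}
where $3k\le D\le k^{O(u)}$. We construct $g_A$ in Step~3, using only unmarked patterns. Set
\[
Z_P:=\sum_\phi\ \prod_{\text{leaves }l}g_l\big(\text{weighted subtree at }\phi(l)\big),
\]
where $\phi$ runs over the injective maps from $P$ into the trace that preserve the root and the parent relation. Such a map is determined by the images of the leaves, each of which has a prescribed depth. So if $P$ has $w$ leaves, then~\ref{Y1} gives
\begin{equation}\label{eq:Zbound}
|Z_P|\le(DX)^w ,
\end{equation}
and the same bound holds with absolute values inside the sum. If $P$ is unmarked, we may use $3k$ in place of $D$.

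We claim that for every seed $B$ with $|B|\le k$,
\begin{equation}\label{eq:triangular}
\E_BZ_P=\sum_Q\emb(Q,B)\prod_{R}a(R).
\end{equation}
Here $Q$ runs over the subtrees of $P$ that contain the root, with their inherited marks, and $R$ runs over the components of $P\setminus Q$. The number $a(R)$ is $\int g_l\,d\nu$ if $R$ is a single leaf $l$, and $\int Z_R\,d\nu$ otherwise. It does not depend on $B$.

To prove~\eqref{eq:triangular}, group the maps $\phi$ according to $Q=\phi^{-1}(B)$ and $\phi|_Q$. If $l$ is a leaf of $P$, then by injectivity no other vertex is mapped into the subtree of $\phi(l)$. The leaves of $P$ that lie in $Q$ therefore contribute factors that are independent of each other and of all the remaining factors. By~\eqref{eq:psi} and~\eqref{eq:gA}, the product of their means is the indicator that $\phi|_Q$ respects the marks. The components $R$ are mapped into distinct atoms of the Poisson processes in~\ref{Y3}. By the multivariate Mecke formula~\cite[Theorem~4.4]{LastPenrose}, they contribute $\prod_Ra(R)$. This proves the claim.

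\textbf{Step 3:} \emph{Constructing $g_A$.}

For unmarked $P$ with $|P|\le u$, define recursively $\wh Z_P:=Z_P-\sum_{Q\ne P}\wh Z_Q\prod_Ra(R)$. Then~\eqref{eq:triangular} gives $\E_B\wh Z_P=\emb(P,B)$. By~\ref{Y3} we have $|a(R)|\le(3ku)^{|R|}$. Expanding the recursion gives a sum over at most $u^u$ decreasing chains of subtrees, so
\[
|\wh Z_P|\le u^u(3ku)^u(1+3kX)^u .
\]
For $|A|=u$, define a function $h_A$ of the normalized trace as follows: multiply all masses by an independent $\Gamma_u$, evaluate $\wh Z_A/|\Aut A|$, and average over $\Gamma_u$. Then $|h_A|\le k^{O(u)}$. By~\ref{Y2}, $\E_Bh_A=\one_{\{B\cong A\}}$ whenever $|B|=u$. By~\ref{Y2} and~\eqref{eq:psi}, the function $g_A:=\psi_u(X)h_A$ satisfies~\eqref{eq:gA}.

\textbf{Step 4:} \emph{A minimal pattern.}

Classifying homomorphisms by the vertices that they identify writes $\hom(P,\cdot)$ as a sum of embedding counts of quotients of $P$. These are trees with no more leaves than $P$, though their marks may be repeated or lie on internal vertices. The mark on a topmost marked vertex determines the whole subtree at its image. Deleting its descendants and any other marks on it therefore only removes a constant factor, possibly zero. Hence $\cH_w^u$ lies in the span of $\emb(P,\cdot)$ over marked patterns with at most $w$ leaves.

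Among these patterns, choose one with the fewest vertices such that $\emb(P,S)\ne\emb(P,S')$. It has $w'\le\min\{w,k\}$ leaves. No $Q$ in~\eqref{eq:triangular} has more leaves than $P$, so all terms with $Q\ne P$ agree for $S$ and $S'$. Thus $\E_SZ_P-\E_{S'}Z_P$ is a nonzero integer. By~\eqref{eq:Zbound}, the second moment of $Z_P$ under either law is at most $V:=(3kD)^{2w'}$. The Cauchy--Schwarz inequality gives
\[
1\le\int|Z_P|\,d|\p_S-\p_{S'}|\le\big(4V\cdot\TV(\p_S,\p_{S'})\big)^{1/2}.\qedhere
\]
\end{proof}

\section{Reconstructing the common tree from subpolynomially many UA trees}\label{sec:upper}

Section~\ref{sec:prelim} defines the events on which our procedure works. Section~\ref{sec:matching} matches vertices, Section~\ref{sec:pieces} identifies the remaining pieces, and Section~\ref{sec:together} combines the two. The estimates on the random common tree are proved last, in Section~\ref{sec:remaining}. Throughout, ``with high probability'' means with probability tending to $1$ as $t\to\infty$, and we set
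\[
L:=\log t,\qquad K:=L^8,\qquad\rho:=6\sqrt L,\qquad u:=\lceil100\log L\rceil .
\]

\subsection{Preliminaries}\label{sec:prelim}

Our procedure first extends each observed tree by independent uniform attachment, forever. The law of the result does not depend on $n$, which makes all bounds uniform in $n\geq t$. For Theorem~\ref{thm:main} the randomization can be removed at the end by reporting the most likely output given the data. This at most doubles the probability of error.

A \emph{centroid} of a tree is a root for which every branch contains at most half of the vertices. We use the following part of~\cite[Lemma~6.4 of the arXiv version]{RS}.

\begin{lemma}[\cite{RS}]\label{lem:centroid}
For a growing UA tree there is an event, determined by $T_t$ and of probability tending to $1$, conditionally on which the following holds with probability $1-O(t^{-3})$. At all times $n\ge t$ the centroid and the root of its largest branch are unique, and they are the same as at time $t$.
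\end{lemma}

Since $r\le t$, with high probability this holds in all $r$ trees. Rooting each observed tree at its centroid then roots all of them at the centroid $\theta$ of $T_t$. Let $T$ denote $T_t$ rooted at $\theta$. Given $T$, the extended trees rooted at $\theta$ provide $r$ independent normalized traces of $T$. We write $Y_v^i=X_v^i/X^i_\theta$ for the normalized masses in the $i$th trace. The sizes $s_v$ refer to $T$, with $s_v:=0$ for $v\notin T$.

Let $\cB_i$ be the event that
\begin{equation}\label{eq:conc}
\Big|\sqrt{tY_v^i}-\sqrt{s_v}\Big|\le\rho\qquad\text{for every vertex $v$ of the $i$th trace.}
\end{equation}
Then $\p(\cB_i^c)=O(t^{-3})$. Indeed, Gaussian concentration gives $\p(|\sqrt{\Gamma_s}-\sqrt s|>1+x)\le2e^{-x^2}$. Also, the mass of a vertex outside $T$ is at most that of one of the $t$ families in~\ref{Y1}. So with probability $1-O(t^{-3})$ we have $|\sqrt{X_v}-\sqrt{s_v}|\le\rho/2$ for all $v$. Finally, $|\sqrt{tY_v}-\sqrt{X_v}|\le|\sqrt t-\sqrt{X_\theta}|$.

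We next list what we need from $T$. The \emph{fingerprint} $\Phi(v)$ is the sequence $(\sqrt{s_x}:x\in T_{v\downarrow})$, sorted in nonincreasing order and padded with zeros. For $v\notin T$ we put $\Phi(v):=0$. A \emph{block} is a nonroot vertex $v$ with $s_v=u$, and its \emph{shape} is the isomorphism class of its subtree. For $a\in T$, let $\overline F_a$ consist of $a$ and those branches of $T_{a\downarrow}$ that have at most $3K$ vertices.

\begin{definition}[The event $\cA$]
The rooted tree $T$ satisfies $\cA$ if it has the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Every vertex has depth at most $10L$ and at most $10L$ children. In particular, $|\overline F_a|\le31L^9$ for all $a$.
\item\label{A2} If $v\neq v'$ are siblings and $\max\{s_v,s_{v'}\}\ge K$, then $\|\Phi(v)-\Phi(v')\|_\infty>6\rho$.
\item\label{A3} For every $a$, at most $20L$ blocks of $\overline F_a$ have the same shape as another block of $\overline F_a$.
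\item\label{A4} If the subtrees of a set of siblings have total size at least $u^3L$, then they contain more than $20L$ blocks.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:A}
With high probability $T$ satisfies $\cA$.
\end{lemma}

\subsection{Matching vertices: proof of Theorem~\ref{thm:matching}}\label{sec:matching}

For later use we allow $t$ to be replaced by an estimate $\wh t=(1+o(1))t$. Let $I$ be the set of vertices $v$ of the first trace with $\wh t\,Y_v^1\ge2\log^8\wh t$. This is a subtree containing the root. Let $\Phi^i(v)$ be the nonincreasing rearrangement of the numbers $\sqrt{Y_x^i}$, where $x$ runs over the subtree of $v$ in the $i$th trace. We match the roots and then go down $I$. Once the parent of $v$ is matched, we match $v$ to the child $v'$ of the parent's match that minimizes $\|\Phi^1(v)-\Phi^i(v')\|_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
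Assume that the roots are correct and that $\cA$ and all $\cB_i$ hold. Since $\rho=o(\sqrt K)$, the bound~\eqref{eq:conc} gives
\[
\{v:s_v\ge3K\}\subseteq I\subseteq\{v:s_v\ge K\}.
\]
Rearrangement does not increase distances in the supremum norm, so $\|\sqrt t\,\Phi^i(v)-\Phi(v)\|_\infty\le\rho$ for every $v$. Let $v\in I$, and suppose that its parent is matched correctly. The choice $v'=v$ gives a distance of at most $2\rho/\sqrt t$. Any other choice gives more than $4\rho/\sqrt t$. This follows from~\ref{A2} if $v'\in T$, and from $\sqrt K>6\rho$ if $v'\notin T$. By induction all matches are correct.

For $a\in I$, let the \emph{piece} $F_a$ consist of $a$ and the subtrees, in $T$, of its children outside $I$. The pieces partition $T$, and $F_a\subseteq\overline F_a$. By~\ref{A1}, $|I|\ge t/L^{10}$.
\end{proof}

\subsection{Identifying the pieces}\label{sec:pieces}

\begin{lemma}\label{lem:markers}
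Suppose that $T$ satisfies $\cA$, and let $F$ consist of a vertex $a$ and some of the branches of $\overline F_a$. Put $w:=7(u^3L+1)^{2/3}$. If a rooted tree $F'$ satisfies $f(F')=f(F)$ for all $f\in\cH^u_{w+1}$, then $F'\cong F$.
\end{lemma}

\begin{proof}
A \emph{marker} is a shape that belongs to exactly one block of $F$. The functions $\Sigma^j\one_A$ show that every marker also belongs to exactly one block of $F'$, at the same depth. Call $v\in F$ and $v'\in F'$ \emph{linked} if they are the two roots, or if they have the same depth and their subtrees contain the two copies of some marker.

Suppose that $F\not\cong F'$, and take a deepest linked pair with $F_{v\downarrow}\not\cong F'_{v'\downarrow}$. We claim that
\begin{equation}\label{eq:linked}
f(F_{v\downarrow})=f(F'_{v'\downarrow})\qquad\text{for all }f\in\cH_w^u .
\end{equation}
This is clear for the roots. Otherwise let $j$ be the depth of the pair, and let $A$ be a marker that links it. As the two subtrees are not isomorphic, the marker lies at depth $j+i$ for some $i\ge1$. The function $\Sigma^j(f\cdot\Sigma^i\one_A)$ belongs to $\cH^u_{w+1}$, and its values at $F$ and $F'$ are the two sides of~\eqref{eq:linked}.

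Let $c$ be a child of $v$ whose subtree contains a marker $B$. Applying~\eqref{eq:linked} to the functions $\Sigma^i\one_B$ shows that the copy of $B$ in $F'$ lies in the subtree of a child $c'$ of $v'$. The pair $(c,c')$ is linked and deeper than $(v,v')$, so $F_{c\downarrow}\cong F'_{c'\downarrow}$. Different children $c$ of this kind have nonisomorphic subtrees, because markers are unique. They therefore correspond to different children $c'$.

Delete all these branches from $F_{v\downarrow}$ and $F'_{v'\downarrow}$, and call the remaining trees $U$ and $U'$. Then $U\not\cong U'$. The branches of $U$ contain no marker, so~\ref{A3} and~\ref{A4} give $|U|\le u^3L+1$. For $f\in\cH_w$ the function $\Sigma f$ is additive over branches, so~\eqref{eq:linked} gives $\Sigma f(U)=\Sigma f(U')$. If $P$ is unmarked and has at most $w$ leaves, then $\hom(P,\cdot)$ is a product of such functions. Hence $U$ and $U'$ agree on $\cH_w$, and in particular they have the same size. This contradicts Theorem~\ref{thm:patterns}.
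\end{proof}

Now apply Lemma~\ref{lem:TV} with $k=\lfloor2L^{10}\rfloor$. Since $uw\log k=O(L^{2/3}(\log L)^4)$, there is an absolute constant $C_1$ such that, on $\cA$,
\begin{equation}\label{eq:separation}
\TV(\p_F,\p_{F'})\ge\exp\left(-C_1L^{2/3}(\log L)^4\right)
\end{equation}
for every $F$ as in Lemma~\ref{lem:markers} and every $F'\not\cong F$ with at most $2L^{10}$ vertices.

\subsection{Putting everything together: proof of Theorem~\ref{thm:main}}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the traces into the first $\lceil r/2\rceil$ and the last $\lfloor r/2\rfloor$. If any step below is undefined, the estimator outputs a single vertex.

\textbf{Step 1:} \emph{Estimating $t$ and matching.}

Let $v$ be the root of the largest branch of $T$, which is located by Lemma~\ref{lem:centroid}. Given $T$, the variables $Y_v^i$ are i.i.d.\ $\Beta(s_v,t-s_v)$. They have mean $y=s_v/t\le1/2$ and variance $y(1-y)/(t+1)\le y^2$. Their kurtosis is bounded by an absolute constant, since their density is log-concave. Let $\wh y$ and $\wh\sigma^2$ be the sample mean and variance over the first group, and put $\wh t:=\wh y(1-\wh y)/\wh\sigma^2$. By Chebyshev's inequality, $|\wh t/t-1|\le r^{-1/3}$ with high probability.

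Run the procedure of Section~\ref{sec:matching} with this $\wh t$. With high probability it locates $I$ correctly in all traces. The tree $T$ is obtained from $I$ by attaching the piece $F_a$ at each $a\in I$, so it remains to find the pieces.

\textbf{Step 2:} \emph{Extracting traces of a piece.}

Condition on $T$ and on the first group. Assume that $\cA$ and $\cB_1$ hold and that $|\wh t/t-1|\le r^{-1/3}$. This fixes $I$ and the pieces. We analyze the second group using the true location of $I$, which with high probability is the computed one. The traces in this group are then i.i.d.

Fix a piece $F=F_a$. In each trace, the families founded by the vertices of $F$ form a trace of $F$, with root mass $X$, say. It is obtained from the subtree of $a$ by removing the subtrees of its children in $I$ and subtracting their masses from that of $a$. We observe it with all masses divided by $X_\theta$. Multiply these observed masses by $\wh t/(1-X/X_\theta)$. The result is a trace of $F$ whose masses are multiplied by
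\[
\zeta:=\wh t/(X_\theta-X).
\]
By~\ref{Y1}, $X_\theta-X\sim\Gamma_{t-|F|}$ is independent of the trace of $F$. As $r\le t$, we have $\E|\log\zeta|=O(r^{-1/3})$. The location family of $\log\Gamma_s$ has Fisher information $s$, so $\TV(z\Gamma_s,\Gamma_s)\le\sqrt s\,|\log z|$ for $z>0$. By~\ref{Y2}, we have thus produced $\lfloor r/2\rfloor$ i.i.d.\ samples from a law within total variation distance $\delta=O(L^5r^{-1/3})$ of $\p_F$.

\textbf{Step 3:} \emph{Selecting the piece.}

We use Yatracos's minimum distance estimate~\cite{DL}. The candidates are the rooted trees with at most $\log^{10}\wh t$ vertices. They include $F$, and there are at most $4^{2L^{10}}$ of them. For every pair of candidates, fix an event that attains the total variation distance between their trace laws. Let $\wh F$ be a candidate that minimizes the largest discrepancy, over these events, between its trace law and the empirical frequencies.

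By Hoeffding's inequality and~\eqref{eq:r}, with probability at least $1-t^{-2}$ all these frequencies are within $r^{-1/3}$ of their means. Then $F$ has discrepancy at most $\delta+r^{-1/3}$, and so does $\wh F$. Therefore
\[
\TV(\p_{\wh F},\p_F)\le2(\delta+r^{-1/3})=O(L^5r^{-1/3}).
\]
If $C=4C_1$ in~\eqref{eq:r}, then~\eqref{eq:separation} forces $\wh F\cong F$. A union bound over the at most $t$ pieces finishes the proof.
\end{proof}

\subsection{Proofs of remaining lemmas}\label{sec:remaining}

A UA tree rooted at its first vertex is a \emph{random recursive tree}: it is uniform among labeled trees whose labels increase away from the root. We use three standard consequences (see, e.g.,~\cite{Drmota}).
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A given rooted shape $A$ has probability $\pi(A)=|A|/h(A)$, where $h(A):=|\Aut A|\prod_{v\in A}s_v$.
\item\label{R2} Given the vertex sets of some disjoint subtrees $T_{v\downarrow}$ and everything outside them, these subtrees are independent random recursive trees. The same holds if they are selected by a rule that ignores their interiors, such as having a prescribed size.
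\item\label{R3} Removing the edge between the first two vertices splits a random recursive tree of size $s$ into two. The size of the subtree of the second vertex is uniform on $\{1,\dots,s-1\}$. Given this size, the two parts are independent random recursive trees.
\end{enumerate}

\begin{lemma}\label{lem:blocks}
Let $m\geq1$ and $\eps:=1/(8m(m+1))$. In a random recursive tree of size $s$, let $B_s$ be the number of nonroot vertices $v$ with $s_v=m$. Then $\E\,2^{-B_s}\le\eps^{-1}(1+\eps)^{1-s}$.
\end{lemma}

\begin{proof}
Put $\gamma_s:=\E2^{-B_s}$, and note that $\gamma_m=1$. By~\ref{R3},
\[
(s-1)\gamma_s=\sum_{j=1}^{s-1}\gamma_j\gamma_{s-j}2^{-\one_{\{j=m\}}} .
\]
So $G(x):=\sum_s\gamma_sx^{s-1}$ satisfies $G'=G^2-\frac12x^{m-1}G$ and $G(0)=1$. The solution is
\[
G(x)=\frac{g(x)}{1-\int_0^xg},\qquad g(x):=e^{-x^m/(2m)} .
\]
We have $\int_0^1g\le1-2\eps$ and $g\le1$, so the denominator is at least $\eps$ on $[0,1+\eps]$. By Pringsheim's theorem the series converges at $1+\eps$, and there its sum is at most $1/\eps$.
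\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
In Steps 1--4 we show that $\cA$ fails with probability $O(t^{-4})$ if $T_t$ is rooted at its first vertex. In Step~5 we move the root to the centroid.

\textbf{Step 1:} \emph{Depths and degrees.}

The depth of a given vertex is a sum of independent Bernoulli variables with means $1/i$, for distinct $i<t$. So is its number of children. Any such sum $W$ has $\E2^W\le t$. Thus~\ref{A1} fails with probability at most $2t^22^{-10L}=O(t^{-4})$.

\textbf{Step 2:} \emph{Fingerprints of large siblings differ.}

Fix two labels $v,v'$. Condition on their being siblings, on the vertex sets of their subtrees, and on $T_{v'\downarrow}$. Assume that $s:=s_v\ge\max\{s_{v'},K\}$ and that $T_{v'\downarrow}$ has height at most $10L$. Let $\mathcal U$ be the set of integers $1\leq x\le s$ such that $\sqrt x$ is within $6\rho$ of an entry of $\Phi(v')$.

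Put $J:=100L$. At each depth, $T_{v'\downarrow}$ has at most $J$ subtrees of size at least $s/J$. Each accounts for at most $24\rho\sqrt s+1$ elements of $\mathcal U$. All other entries only account for integers up to $(\sqrt{s/J}+6\rho)^2$. Since $s\ge L^8$,
\[
|\mathcal U|\le2s/J+O(L^{5/2}\sqrt s)\le3s/J .
\]
If~\ref{A2} fails for this pair, then $s_x\in\mathcal U$ for all $x\in T_{v\downarrow}$. Reveal $T_{v\downarrow}$ by applying~\ref{R3} repeatedly, as long as some part has size at least $6s/J+1$. This takes at least $J/7$ splits. Each split reveals a value $s_x$, which lies in $\mathcal U$ with conditional probability at most $1/2$. So the probability of failure is at most $2^{-14L}\le t^{-9}$, and we can sum over all pairs.

\textbf{Step 3:} \emph{Few blocks are repeated.}

Let $A$ have $u$ vertices, and let $l_v$ be the number of leaf children of a nonleaf vertex $v$. Then
\[
h(A)\ge\prod_{v}l_v!\,s_v\ge\prod_v\max\{2,(l_v+1)!\}\ge\prod_v2^{(l_v+1)/2}=2^{u/2}.
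\]
By~\ref{R1}, $\pi(A)\le u2^{-u/2}\le L^{-30}$. Condition as in~\ref{R2} on the location of all blocks. Their shapes are then independent. Suppose that $\overline F_a$ has at most $L^{10}$ blocks, as it does on~\ref{A1}. Reveal their shapes one by one. Each repeats an earlier shape with conditional probability at most $L^{-20}$. If~\ref{A3} fails at $a$, there are at least $10L$ repeats. This has probability at most $(L^{10}L^{-20})^{10L}\le t^{-10}$, and we can sum over $a$.

\textbf{Step 4:} \emph{Large sets of siblings contain many blocks.}

Condition on the vertex sets of the subtrees of the children of a given vertex, and assume that there are at most $10L$ children. Fix a set of them with total subtree size at least $u^3L$. By Markov's inequality and Lemma~\ref{lem:blocks} with $m=u$, these subtrees contain at most $20L$ blocks with probability at most
\[
2^{20L}\eps^{-10L}(1+\eps)^{-(u^3-10)L}=\exp\big(-(1/8+o(1))uL\big).
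\]
As $u\to\infty$, this is small enough for a union bound over the at most $t2^{10L}$ choices.

\textbf{Step 5:} \emph{Moving the root.}

Let $W$ be an unrooted tree on $t$ vertices with a unique centroid $\theta$, and let $\Pi(v)$ be the product of all subtree sizes when $W$ is rooted at $v$. Moving the root to a child with subtree size $s$ multiplies $\Pi$ by $(t-s)/s$. So the centroid minimizes $\Pi$, as observed by Shah and Zaman~\cite{SZ}. By~\ref{R1} and the orbit--stabilizer theorem,
\[
\p(T_t\cong W)=\sum_{v\in W}\frac{t}{|\Aut W|\,\Pi(v)}\le\frac{t^2}{|\Aut W|\,\Pi(\theta)}=t\,\pi\big((W,\theta)\big).
\]
Summing over those $W$ for which $(W,\theta)$ violates $\cA$ gives $O(t^{-3})$. The centroid is unique with high probability by Lemma~\ref{lem:centroid}, so the proof is complete.
\end{proof}

\section{Lower bounds on the number of trees}\label{sec:lower}

For both models we run the growth after time $t$ in continuous time. Under UA every vertex produces children at rate $1$, and under PA at a rate equal to its degree. After one unit of time, the size of a tree has mean at most $e^2t$ and variance $O(t)$. If $r=o(t)$, then with high probability all $r$ trees have fewer than $8t$ vertices at that time. On this event the trees of any size $n\ge8t$ can be simulated from them. It therefore suffices to rule out estimators that observe the $r$ trees at time $1$.

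\subsection{Correlated UA trees}

Let $\sQ_A$ be the law of the unlabeled rooted tree grown from $A$ for one unit of time. Let $[A,B]$ be the rooted tree with the two branches $A$ and $B$.

\begin{lemma}\label{lem:gadget}
There exist a constant $C_2$ and, for each $j\ge1$, nonisomorphic rooted trees $A_j,B_j$ such that
\[
|A_j|=|B_j|\le C_24^j,\qquad\pi(B_j)=2\pi(A_j)\ge2e^{-C_24^j},\qquad\|\sQ_{A_j}-\sQ_{B_j}\|_1\le\tfrac12\,2^{-2^j}.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the two rooted trees on three vertices. They can grow into the same tree, so $\sQ_\alpha=\eta R+(1-\eta)R_\alpha$ and $\sQ_\beta=\eta R+(1-\eta)R_\beta$ for some $0<\eta<1$ and probability measures $R,R_\alpha,R_\beta$. Let $A_0$ have $m$ branches of each kind, and let $B_0$ have $m+1$ branches $\alpha$ and $m-1$ branches $\beta$. In both cases the tree at time $1$ is generated by the same rule from the numbers of branches drawn from $R_\alpha$ and from $R_\beta$. These numbers are independent binomials, with $(m,m)$ or $(m+1,m-1)$ trials. So we can fix $m$ such that $\|\sQ_{A_0}-\sQ_{B_0}\|_1\le1/4$. Define
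\[
A_{j+1}:=\big[[A_j,A_j],[B_j,B_j]\big],\qquad B_{j+1}:=\big[[A_j,B_j],[A_j,B_j]\big].
\]
By induction these are nonisomorphic, and they have the same size $k_{j+1}=4k_j+3$. Moreover,
\[
h(A_{j+1})=2h(B_{j+1})=4h(A_j)^2h(B_j)^2(2k_j+1)^2k_{j+1}.
\]
Hence $\log h(A_j)=O(4^j)$, and~\ref{R1} gives the claim about $\pi$.

We have $\sQ_{[A,B]}=\Psi(\sQ_A,\sQ_B)$ for a symmetric bilinear map $\Psi$ with $\|\Psi(\mu,\mu')\|_1\le\|\mu\|_1\|\mu'\|_1$. Put $\Delta_j:=\sQ_{A_j}-\sQ_{B_j}$, $U:=\Psi(\sQ_{A_j},\Delta_j)$, $V:=-\Psi(\sQ_{B_j},\Delta_j)$, and $W:=\sQ_{[A_j,B_j]}$. Then $U+V=\Psi(\Delta_j,\Delta_j)$, and
\[
\Delta_{j+1}=\Psi(W+U,W+V)-\Psi(W,W)=\Psi(W,U+V)+\Psi(U,V).
\]
So $2\|\Delta_{j+1}\|_1\le(2\|\Delta_j\|_1)^2$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowerUA}]
Take the largest $j$ with $C_24^j\le\frac12\log t$, and write $A=A_j$, $B=B_j$, and $k=|A|$. If $c$ is small enough then $r\le2^{2^j}$, so $\TV(\sQ_A^{\otimes r},\sQ_B^{\otimes r})\le1/2$.

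Root $T_t$ at its first vertex, and call a subtree $T_{v\downarrow}$ a \emph{site} if its shape is $A$ or $B$. By Lemma~\ref{lem:blocks} with $m=k$, with high probability there are at least $t^{3/4}$ vertices with $s_v=k$. By~\ref{R2}, each gives a site independently with probability at least $t^{-1/2}$. So the number of sites tends to infinity in probability. Given their locations and everything outside them, their shapes are independent and equal $A$ with probability $1/3$.

We can write $\sQ_A^{\otimes r}=\frac12R'+\frac12R'_A$ and $\sQ_B^{\otimes r}=\frac12R'+\frac12R'_B$ with probability measures $R',R'_A,R'_B$. Thus each site is \emph{erased} independently with probability $1/2$, in the sense that the $r$ trees grown from it are drawn from $R'$ regardless of its shape. Reveal to the estimator everything outside the sites, which sites are erased, the shapes of the other sites, and all the trees grown from the sites. The number of erased sites of shape $A$ is still binomial, with a diverging number of trials. It can therefore be guessed only with probability $o(1)$.

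On the other hand, this number is determined by the revealed information and the isomorphism class of $T_t$. To see this, count the directed edges of $T_t$ whose head side, rooted at the head, is isomorphic to $A$. An edge inside a site has no side of size $k$. For any other edge, a side of size $k$ is either a site or disjoint from all sites. So the count equals the number of sites of shape $A$ plus a revealed quantity.
\end{proof}

\subsection{Correlated PA trees}

\begin{proof}[Proof of Theorem~\ref{thm:lowerPA}]
Let $v_1,v_2$ be the two initial vertices, and let $\Lambda$ be the set of later vertices that are leaves of $T_t$ adjacent to one of them. Put $N:=|\Lambda|$, and let $J$ be the number of these leaves that are adjacent to $v_1$. Choose $m_t$ with $r=o(m_t)$ and $m_t=o(\sqrt t)$.

\textbf{Step 1:} \emph{Both initial vertices have many leaves.}

Let $D_s$ be the degree of $v_1$ in $T_s$, let $\ell_s$ be the number of its neighbors that are leaves, and put $W_s:=2\ell_s-D_s$. In one step $W_s$ increases by $1$ with probability $D_s/(2s-2)$, and decreases by $2$ with probability $\ell_s/(2s-2)$. Its drift is $-W_s/(2s-2)$, so
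\[
\E W_{s+1}^2\le\E W_s^2+5\,\E D_s/(2s-2).
\]
It is known that $\E D_s=O(\sqrt s)$ and that $D_s/\sqrt s$ converges almost surely to a positive limit~\cite{Mori}. Hence $\E W_t^2=O(\sqrt t)$ and $\ell_t/D_t\to1/2$ in probability. By symmetry, $\min\{J,N-J\}\ge m_t$ with high probability.

\textbf{Step 2:} \emph{The prior law of $J$ is nearly invariant under shifts.}

The probability of a labeled PA history is proportional to $\prod_v(\deg v-1)!$. Condition on $\Lambda$ and on the labeled tree $T_t\setminus\Lambda$, in which $v_1$ and $v_2$ have degrees $a_1,a_2\geq1$. An assignment of $\Lambda$ to $v_1,v_2$ with $J=j$ then has probability proportional to $(a_1+j-1)!\,(a_2+N-j-1)!$. So we may first draw $\vartheta\sim\Beta(a_1,a_2)$ and then $J\sim\mathrm{Bin}(N,\vartheta)$. Reveal $\Lambda$, $T_t\setminus\Lambda$, and $\vartheta$ to the estimator. By Step~1 and Markov's inequality, $N\vartheta(1-\vartheta)\to\infty$ in probability. Hence, for every fixed integer $d$, the total variation distance between the conditional laws of $J$ and $J+d$ tends to $0$ in probability.

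\textbf{Step 3:} \emph{Moving one leaf hardly changes the observations.}

Give each half-edge a clock of rate $1$. When it rings, a leaf is attached to its vertex, and the two new half-edges are its offspring. A leaf in $\Lambda$, together with everything generated by the two halves of its edge up to time $1$, is a forest hanging from $v_1$ or $v_2$. We call this forest a \emph{unit}. The units are i.i.d. They are independent of the rest of the growth, whose law does not depend on $J$.

A unit is a single leaf with probability $\eta_1$, two leaves with probability $\eta_2$, and something else with probability $\eta_0$, where all three are positive constants. Let $n_1,n_2,n_0$ count these outcomes among $j$ units. The union of the units can be generated from the pair $(n_0,n_1+2n_2)$ by a rule that does not depend on $j$. Let $R_j$ be the law of this pair. With $j+1$ units the same pair arises from the counts $(n_0,n_1+2,n_2-1)$, so
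\[
\frac{R_{j+1}}{R_j}=\frac{(j+1)\,n_2\,\eta_1^2}{(n_1+1)(n_1+2)\,\eta_2}=1+O\left(\frac{1+|n_1-j\eta_1|+|n_2-j\eta_2|}{j}\right)
\]
whenever $n_i\ge j\eta_i/2$ for $i=1,2$. The remaining pairs have exponentially small probability under both laws. Thus the squared Hellinger distance between $R_j$ and $R_{j+1}$ is $O(1/j)$.

Squared Hellinger distance is subadditive over products. We apply this to the two initial vertices and the $r$ trees. For fixed $d$ and $\min\{j,N-j\}\ge m_t$, the laws of the data given $J=j$ and given $J=j-d$ are then at total variation distance $O(\sqrt{r/m_t})=o(1)$.

\textbf{Step 4:} \emph{Conclusion.}

By Steps 1--3, every estimator $\wh J$ satisfies $\p(\wh J=J)\le\p(\wh J=J+d)+o(1)$ for each fixed $d$, uniformly in $\wh J$. Averaging over $0\le d<H$ and then letting $H\to\infty$ gives $\p(\wh J=J)\to0$. Given the revealed information, the sum of the squared degrees of $T_t$ is a strictly convex function of $J$. So the isomorphism class of $T_t$ leaves at most two possible values of $J$, and it too can be guessed only with probability $o(1)$.
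\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{LCS} J.~B\"aumler, C.~Kerriou, B.~Lodewijks, J.~Martin, E.~Powierski, M.~Z. R\'acz, and A.~Sridhar. On the largest common subtree of uniform attachment trees. arXiv:2609.30098, 2026.

\bibitem{BRRS} J.~B\"aumler, M.~Z. R\'acz, N.~Ross, and A.~Sridhar. Correlated uniform attachment trees. arXiv:2606.02472, 2026.

\bibitem{BDL} S.~Bubeck, L.~Devroye, and G.~Lugosi. Finding Adam in random growing trees. \emph{Random Structures \& Algorithms}, 50(2), 2017.

\bibitem{BEMR} S.~Bubeck, R.~Eldan, E.~Mossel, and M.~Z. R\'acz. From trees to seeds: on the inference of the seed from large trees in the uniform attachment model. \emph{Bernoulli}, 23(4A), 2017.

\bibitem{BMR} S.~Bubeck, E.~Mossel, and M.~Z. R\'acz. On the influence of the seed graph in the preferential attachment model. \emph{IEEE Transactions on Network Science and Engineering}, 2(1), 2015.

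\bibitem{Decks} A.~Clifton, \'E.~Czabarka, A.~Dossou-Olory, K.~Liu, S.~Loeb, U.~Okur, L.~Sz\'ekely, and K.~Wicke. Decks of rooted binary trees. arXiv:2311.02255, 2023.

\bibitem{CDKM} N.~Curien, T.~Duquesne, I.~Kortchemski, and I.~Manolescu. Scaling limits and influence of the seed graph in preferential attachment trees. \emph{Journal de l'\'Ecole polytechnique, Math\'ematiques}, 2, 2015.

\bibitem{DRR} S.~Davies, M.~Z. R\'acz, and C.~Rashtchian. Reconstructing trees from traces. arXiv:1902.05101, 2019.

\bibitem{DL} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem{DR} L.~Devroye and T.~Reddad. On the discovery of the seed in uniform attachment trees. arXiv:1810.00969, 2018.

\bibitem{Drmota} M.~Drmota. \emph{Random Trees}. Springer, 2009.

\bibitem{HPPZ} N.~Holden, R.~Pemantle, Y.~Peres, and A.~Zhai. Subpolynomial trace reconstruction for random strings and arbitrary deletion probability. arXiv:1801.04783, 2018.

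\bibitem{KR} I.~Krasikov and Y.~Roditty. On a reconstruction problem for sequences. \emph{Journal of Combinatorial Theory, Series A}, 77(2), 1997.

\bibitem{LastPenrose} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LP} G.~Lugosi and A.~S. Pereira. Finding the seed of uniform attachment trees. \emph{Electronic Journal of Probability}, 24, 2019.

\bibitem{MM} D.~C. Marchand and I.~Manolescu. Influence of the seed in affine preferential attachment trees. arXiv:1810.13275, 2018.

\bibitem{Mori} T.~F. M\'ori. The maximum degree of the Barab\'asi--Albert random tree. \emph{Combinatorics, Probability and Computing}, 14(3):339--348, 2005.

\bibitem{PZ} Y.~Peres and A.~Zhai. Average-case reconstruction for the deletion channel: subpolynomially many traces suffice. arXiv:1708.00854, 2017.

\bibitem{RS} M.~Z. R\'acz and A.~Sridhar. Correlated randomly growing graphs. \emph{Annals of Applied Probability}, 32(2):1058--1111, 2022. arXiv:2004.13537.

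\bibitem{SZ} D.~Shah and T.~Zaman. Rumors in a network: who's the culprit? \emph{IEEE Transactions on Information Theory}, 57(8), 2011.

\bibitem{Szego} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, 4th edition, 1975.

\end{thebibliography}

\end{document}
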